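\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ab}{{\mathbf A}}
\newcommand{\Hb}{{\mathbf H}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Ec}{{\mathcal E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Finite rank Toeplitz operators]{Finite Rank Toeplitz Operators:
A Short Proof of the Alexandrov--Rozenblum Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finite rank theorem for Toeplitz operators whose weights are compactly
supported distributions is derived, in all dimensions at once, from
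Liouville's theorem and Cramer's rule. The theorem is also carried over to
harmonic functions in odd dimensions.
\end{abstract}
\keywords{Bergman spaces, Toeplitz operators, finite rank, distributions}

\maketitle

\section{Introduction and the main result}\label{intro}

A basic question about Toeplitz operators in Bergman spaces is which weights
produce operators of finite rank. For complex measures with compact support in
the plane, D.~Luecking \cite{Lue2} showed that only finite sums of point masses
do so. His result was carried over to several variables in \cite{Choe} and
\cite{RShir}. A.~Alexandrov and G.~Rozenblum \cite{AR} then proved the theorem
with which we are concerned: \emph{if the weight is a distribution with compact
support in $\C^d$ and the operator has rank $m$, then the support of the weight
has at most $m$ points.}

The proof in \cite{AR}, reproduced in the survey \cite{Roz}, has three stages.
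It starts from Luecking's theorem, which rests on the Stone--Weierstrass theorem
for symmetric functions. Next, a distribution in the plane is reduced to a
function by solving a chain of $\bar\partial$-equations in Sobolev spaces.
Finally, several variables are reached by an induction with an auxiliary
analytic multiplier.

For weights that are functions on $\C$, a different method was found by
A.~Borichev and G.~Rozenblum \cite{BR}, and it is the closest predecessor of
ours. They evaluate the form of the operator on two exponentials with opposite
parameters, which gives a Fourier transform. From its decay and Santal\'o's
inequality they deduce that a product of two Wronskians tends to zero at
infinity, and hence vanishes by Liouville's theorem. As they explain, the method
has its roots in \cite{Lue1}, in a rank one argument of C.~Berger and L.~Coburn
using an idea of R.~Rochberg, and in \cite{BL}. The Fourier transform of a
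distribution need not decay, and when this result was extended to distributions
in \cite{RShir2}, a $\bar\partial$-reduction to functions was used again.

Here we prove the theorem of \cite{AR} without any reduction. From \cite{BR} we
take the idea of applying Liouville's theorem to a product of determinants. The
new point is that this product does not have to vanish. We let one row of a
determinant depend linearly on an arbitrary analytic polynomial $p$. The product
is then a polynomial whose degree has a bound \emph{independent of $p$}. It
follows that the multiples $pF$ of the weight $F$ form a finite-dimensional
space, and so $F$ is annihilated by a polynomial in each coordinate. The
dimension $d$ plays no role in this argument, and Luecking's theorem comes out
as a special case. The complete proof is in Section~\ref{main}.

In Section~\ref{harm}, which is not needed for the main result, we turn to
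harmonic functions. In odd dimensions the finite rank theorem was obtained in
\cite{AR} for measures only, and the case of distributions was reduced there to
an open question about projections. We answer this question.

\section{Setting}\label{setting}

Let $\Omega\subset\C^d$ be a domain, and let $\Ac\subset L_2(\Omega,\tau)$ be a
Bergman or Fock space of analytic functions containing the polynomials. For a
distribution $F\in\Ec'(\Omega)$, the Toeplitz operator $T_F$ in $\Ac$ is
determined by
\[
 (T_Fu,v)=B(u,v),\qquad\text{where}\quad B(u,v)=\langle F,u\bar v\rangle .
\]
Consequently, the rank of the matrix of moments
\[
 \Ab_F=\bigl(\langle F,z^\alpha\bar z^\beta\rangle\bigr)_{\alpha,\beta\in\Z_+^d}
\]
is at most the rank of $T_F$. Only this matrix will be used, so we regard $F$ as
an element of $\Ec'(\C^d)$ and $B$ as a sesquilinear form on all entire
functions. Polynomials on $\C^d$ are always analytic ones.

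We need three textbook facts about a distribution $F$ with compact support, see
\cite[Sections 2.3 and 7.1]{Ho}.
\begin{enumerate}
\item[(a)] $F$ has a finite order $N$: for some ball $K$ and all
$\phi\in C^\infty$,
\[
 |\langle F,\phi\rangle|\le C\max_{|\gamma|\le N}\sup_K|\partial^\gamma\phi| .
\]
\item[(b)] The Fourier transform of $F$ is real-analytic, and it vanishes
identically only if $F=0$. Its Taylor coefficients at the origin are linear
combinations of moments, so $\Ab_F=0$ implies $F=0$.
\item[(c)] If $\supp F$ is finite, then $F$ is a linear combination of
$\delta$-distributions at the points of $\supp F$ and of their derivatives of
order at most $N$.
\end{enumerate}
Liouville's theorem is used in the following form: an entire function on $\C^d$
that is $O((1+|w|)^n)$ is a polynomial of degree at most $n$.

\section{Finite rank operators in any dimension}\label{main}

This section is devoted to the following statement. It is Theorem~4.1 of
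\cite{AR}, and for $d=1$ it gives Theorem~3.1 there.

\begin{theorem}\label{Th:main}
Let $F\in\Ec'(\C^d)$, $d\ge1$, and let $\rank\Ab_F\le m<\infty$; this holds, in
particular, if $T_F$ has rank $m$. Then
\[
 F=\sum_{s=1}^{n}L_s\,\delta(z-\zeta_s),\qquad n\le m,
\]
where $\zeta_s\in\C^d$ and $L_s$ are differential operators with constant
coefficients.
\end{theorem}

The substance of the proof is contained in one lemma.

\begin{lemma}\label{Lem:main}
If $\Ab_F$ has finite rank, then the distributions $pF$, where $p$ runs over all
polynomials, form a finite-dimensional space.
\end{lemma}

\begin{proof}
Let $m=\rank\Ab_F$; by (b) we may assume $m\ge1$. Since $\Ab_F$ has an
invertible $m\times m$ submatrix, there are polynomials $p_1,\dots,p_m$ and
$q_1,\dots,q_m$ with $B(p_j,q_k)=\delta_{jk}$. Then
\begin{equation}\label{factor}
 B(u,v)=\sum_{j=1}^m B(u,q_j)\,B(p_j,v)
\end{equation}
for all entire $u,v$. Indeed, for polynomials $u,v$ the difference of the two
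sides is the determinant of $B$ on the systems $p_1,\dots,p_m,u$ and
$q_1,\dots,q_m,v$, which is zero because its size exceeds the rank. The identity
passes to entire functions by (a) and Taylor expansion.

For $w\in\C^d$ put $e_w(z)=e^{z\cdot w}$, where $z\cdot w=\sum z_\ell w_\ell$.
For a polynomial $p$ consider the row vector and the $m\times m$ matrix
\[
 a_p(w)=\bigl(B(pe_w,q_j)\bigr)_{j},\qquad
 M(w)=\bigl(B(p_j,q_ke_{-w})\bigr)_{j,k}.
\]
The entries of $a_p$ and of $\overline{M}$ are entire functions of $w$. By
\eqref{factor}, the $k$-th entry of the row $a_p(w)M(w)$ equals
\begin{equation}\label{growth}
 B(pe_w,q_ke_{-w})=\bigl\langle F,\;p\,\bar q_k\,e^{2i\im(z\cdot w)}\bigr\rangle
 =O\bigl((1+|w|)^N\bigr).
\end{equation}
The estimate follows from (a), since the exponential has modulus one. The
implied constant depends on $p$, but the exponent $N$ does not.

Let $A_{k,p}(w)$ be the matrix obtained from the one with rows
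$a_{p_1}(w),\dots,a_{p_m}(w)$ by replacing the $k$-th row with $a_p(w)$, and set
\[
 D_kp(w)=\det A_{k,p}(w)\cdot\overline{\det M(w)},\qquad k=1,\dots,m.
\]
This function is entire. Conjugating a factor does not change the modulus of a
product, so \eqref{growth}, applied to each row of $A_{k,p}M$, gives
\[
 |D_kp(w)|=\bigl|\det\bigl(A_{k,p}(w)M(w)\bigr)\bigr|
 =O\bigl((1+|w|)^{mN}\bigr).
\]
By Liouville's theorem, $D_kp$ is a polynomial of degree at most $mN$. Thus the
linear map $D\colon p\mapsto(D_1p,\dots,D_mp)$ has finite-dimensional range, and
it remains to check that $Dp=0$ implies $pF=0$.

Let $Dp=0$. At $w=0$ the matrix $M$ is the identity and the rows
$a_{p_1},\dots,a_{p_m}$ are the standard basis of $\C^m$. So for $w$ near $0$ we
have $\det M(w)\ne0$, and these rows still form a basis. As all
$\det A_{k,p}(w)$ vanish, Cramer's rule gives $a_p(w)=0$. By \eqref{factor},
$B(pe_w,z^\beta)=0$ for all $\beta$ and all $w$ near $0$. Differentiating in $w$
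at the origin, we get $\langle pF,z^\alpha\bar z^\beta\rangle=0$ for all
$\alpha,\beta$, and $pF=0$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:main}]
By Lemma~\ref{Lem:main}, for each $\ell=1,\dots,d$ the distributions
$F,z_\ell F,z_\ell^2F,\dots$ are linearly dependent. So $h_\ell(z_\ell)F=0$ for
a nonzero polynomial $h_\ell$ of one variable, and $z_\ell$ takes only finitely
many values on $\supp F$. Therefore $\supp F$ is a finite set
$\{\zeta_1,\dots,\zeta_n\}$, and (c) gives the required form of $F$.

We count the points by interpolation, as in \cite{AR}. Take polynomials $g_s$
such that $g_s(\zeta_s)\ne0$ and $g_s$ has a zero of order greater than $N$ at
each $\zeta_t$, $t\ne s$; a product of powers of affine functions will do. Then
$g_s\bar g_tF=0$ for $s\ne t$ by (c), while $|g_s|^2F\ne0$. By (b), there are
monomials $u_s,v_s$ with $B(g_su_s,g_sv_s)\neq0$. The $n\times n$ matrix
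$\bigl(B(g_su_s,g_tv_t)\bigr)$ is diagonal and invertible, whence
$n\le\rank\Ab_F\le m$.
\end{proof}

If $F$ is a measure, then $N=0$ and $F$ is a sum of $n\le\rank T_F$ point
masses. The form $B$ of such a sum has rank at most $n$, so $n=\rank T_F$. This
is the theorem of \cite{Lue2}, together with its extension in \cite{Choe},
\cite{RShir}.

\section{Harmonic functions}\label{harm}

Now let $F\in\Ec'(\R^d)$, $d\ge2$. In place of $\Ab_F$ we consider the matrix
$\Hb_F=(\langle F,f_j\overline{f_k}\rangle)$, where $\{f_j\}$ is a basis of the
space of harmonic polynomials. As before, its rank is at most that of the
Toeplitz operator with weight $F$ in a harmonic Bergman space.

For a linear subspace $H\subset\R^d$, let $\pi^H$ be the orthogonal projection
onto $H$, and define $\pi^H_*F\in\Ec'(H)$ by
$\langle\pi_*^HF,\psi\rangle=\langle F,\psi\circ\pi^H\rangle$. An example in
\cite[Section 5]{AR} shows that all projections of $F$ to lines may have finite
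support although $\supp F$ is infinite. With planes this cannot happen.

\begin{lemma}\label{Lem:proj}
Let $n$ be a positive integer or $\infty$, and let $\supp F$ contain at least
$n$ points. Then there are vectors $\xi,\eta\in\R^d$ such that, for every
subspace $H$ containing them, $\supp\pi_*^HF$ contains at least $n$ points.
\end{lemma}

\begin{proof}
Take $n$ distinct points $x_j\in\supp F$ (a sequence, if $n=\infty$). Choose
$\xi$ outside the hyperplanes $(x_j-x_k)^\perp$, $j\ne k$, so that the numbers
$t_j=\xi\cdot x_j$ are distinct. If $n=\infty$, pass to a subsequence along
which $t_j$ is monotone. Then there are functions $\phi_j\in C_0^\infty(\R)$
with pairwise disjoint supports and $\phi_j(t_j)=1$.

The distributions $F_j=\phi_j(\xi\cdot x)F$ are nonzero. By (b), their Fourier
transforms $\widehat{F_j}$ are nonzero real-analytic functions, and so they
vanish only on sets of measure zero. Choose $\eta$ with
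$\widehat{F_j}(\eta)\ne0$ for all $j$. If $\xi,\eta\in H$, the functions
$\psi_j(y)=\phi_j(\xi\cdot y)e^{-i\eta\cdot y}$ on $H$ have pairwise disjoint
supports, and
\[
 \langle\pi_*^HF,\psi_j\rangle
 =\langle F,\phi_j(\xi\cdot x)e^{-i\eta\cdot x}\rangle
 =\widehat{F_j}(\eta)\ne0 .
\]
Hence each of these supports meets $\supp\pi^H_*F$.
\end{proof}

The case $n=\infty$ answers the question asked in \cite[Section 6]{AR}.

\begin{corollary}
If $d\ge3$ and $\pi_*^HF$ has finite support for every subspace $H$ of dimension
$d-1$, then $F$ has finite support.
\end{corollary}

The finite rank theorem now follows by projecting to a complex line, in the
spirit of \cite[Section 5]{AR}, where it is proved for even $d$ and, when $F$ is
a measure, for odd $d$.

\begin{theorem}\label{Th:harm}
Let $F\in\Ec'(\R^d)$, $d\ge2$, and let $\rank\Hb_F\le m<\infty$. Then $F$ is a
linear combination of $\delta$-distributions and their derivatives at no more
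than $m$ points.
\end{theorem}

\begin{proof}
By (c), it suffices to show that $\supp F$ cannot contain $m+1$ points. If it
does, Lemma~\ref{Lem:proj} provides a two-dimensional subspace $H$ for which
$\supp\pi^H_*F$ contains $m+1$ points as well. Identify $H$ isometrically with
$\C$, and let $\zeta(x)\in\C$ correspond to $\pi^Hx$. The powers $\zeta^k$ are
harmonic polynomials on $\R^d$, so the matrix
\[
 \Ab_{\pi_*^HF}=\bigl(\langle F,\zeta^k\bar\zeta^{\,l}\rangle\bigr)_{k,l\ge0}
\]
has rank at most $m$. This contradicts Theorem~\ref{Th:main}.
\end{proof}

\section{Discussion}\label{discussion}

It was shown in \cite[Section 3]{AR} that the density statement behind
Luecking's proof fails in the $C^l$ topology for large $l$, and this is why
distributions were first converted to functions there. Lemma~\ref{Lem:main}
needs no such statement. The singularity of $F$ affects only the degree bound
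$mN$, and any finite bound serves equally well. On the other hand, we have used
the compactness of the support, and we do not claim to recover the results of
\cite{BR} and \cite{RShir2} for weights without it.

The proof of Theorem~\ref{Th:harm} also applies to the Bergman space of
solutions of the Helmholtz equation $\Delta u+Eu=0$, $E>0$, in a bounded domain
in $\R^d$, $d\ge3$. We borrow a device from the treatment of this equation in
\cite{Roz}. Given the plane $H$, take a vector $\nu\perp H$ with $|\nu|^2=E$.
The functions $u_k=e^{i\nu\cdot x}\zeta^k$ solve the equation, and
$u_k\overline{u_l}=\zeta^k\bar\zeta^{\,l}$. Thus a compactly supported
distribution that generates an operator of rank $m$ in this space is again
supported in at most $m$ points. For $d=2$ there is no such vector $\nu$, and
the argument gives no information.

\begin{thebibliography}{99}

\bibitem{AR} Alexandrov, A., Rozenblum, G., Finite rank Toeplitz operators: some
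extensions of D.~Luecking's theorem, J. Funct. Anal. 256 (2009), 2291--2303.
Statements and sections are numbered as in arXiv:0805.2693.

\bibitem{BL} Bauer, W., Le, T., Algebraic properties and the finite rank problem
for Toeplitz operators on the Segal--Bargmann space, J. Funct. Anal. 261 (2011),
2617--2640.

\bibitem{BR} Borichev, A., Rozenblum, G., The finite rank theorem for Toeplitz
operators on the Fock space, J. Geom. Anal. 25 (2015), 347--356.

\bibitem{Choe} Choe, B.R., On higher dimensional Luecking's theorem, J. Math.
Soc. Japan 61 (2009), 213--224.

\bibitem{Ho} H\"ormander, L., The Analysis of Linear Partial Differential
Operators I, Springer, 1983.

\bibitem{Lue1} Luecking, D., Trace ideal criteria for Toeplitz operators,
J. Funct. Anal. 73 (1987), 345--368.

\bibitem{Lue2} Luecking, D., Finite rank Toeplitz operators on the Bergman
space, Proc. Amer. Math. Soc. 136 (2008), 1717--1723.

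\bibitem{Roz} Rozenblum, G., Finite rank Toeplitz operators in Bergman spaces,
arXiv:0904.0171.

\bibitem{RShir} Rozenblum, G., Shirokov, N., Finite rank Bergman--Toeplitz and
Bargmann--Toeplitz operators in many dimensions, Complex Anal. Oper. Theory 4
(2010), 767--775.

\bibitem{RShir2} Rozenblum, G., Shirokov, N., Some weighted estimates for the
$\bar\partial$-equation and a finite rank theorem for Toeplitz operators in the
Fock space, arXiv:1304.5048.

\end{thebibliography}
\end{document}
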